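\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\def\Fib{\operatorname{Fib}}
\def\CoFib{\operatorname{CoFib}}
\def\Weq{\operatorname{Weq}}
\def\TFib{\operatorname{TFib}}
\def\TCoFib{\operatorname{TCoFib}}
\def\Hom{\operatorname{Hom}}
\def\Ho{\operatorname{Ho}}
\def\Epi{\operatorname{Epi}}
\def\Spl{\operatorname{Spl}}
\def\Id{{\rm Id}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\U{\mathcal U}
\def\TC{{\rm T}\mathcal C}
\def\mL{{\rm L}}
\def\mR{{\rm R}}
\def\mE{{\rm E}}
\def\oL{\mathcal L}
\def\oR{\mathcal R}
\def\lift{\mathrel{\square}}
\title[Two lifting lemmas]{Homotopy categories and fibrant model structures via two lifting lemmas}
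\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short and self-contained proofs are given for two theorems of Lu and Zhang on model structures
on additive categories. One identifies the homotopy category with an additive quotient of the
cofibrant-fibrant objects; the other constructs all the fibrant model structures from
fibrantly weak factorization systems. They are derived from two lifting lemmas, each concerning
a single weak factorization system. Weak idempotent completeness, assumed in the earlier proofs,
is needed only for the explicit form of the trivial cofibrations, where it cannot be omitted.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper gives simpler proofs of the main results of X.-S. Lu and P. Zhang \cite{LZ}.
First, the homotopy category of a model structure on an additive category is computed
without cylinder objects, path objects or the homotopy relation.

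Second, the model structure attached to a fibrantly weak factorization system is constructed
from a different definition of the weak equivalences, for which Two out of three axiom and
Retract axiom are automatic.

Finally, both arguments work on an arbitrary additive category.
Theorems \ref{hoA}, \ref{fibrant}, \ref{mainthm} and \ref{correspondence} below contain
the theorems of \cite{LZ} with the same numbers.

\subsection{The homotopy category as an additive quotient}

For a model structure $(\CoFib, \Fib, \Weq)$ on an additive category $\A$, write
$\C$, $\F$ and $\W$ for the classes of cofibrant, fibrant and trivial objects, and
$\Ho(\A)$ for the localization $\A[\Weq^{-1}]$.

\begin{thm}\label{hoA}
For any model structure on an additive category $\A$, the category $\Ho(\A)$ is additive,
and the inclusion of $\C\cap\F$ in $\A$ induces an equivalence of additive categories
$$(\C\cap\F)/(\C\cap\F\cap\W)\ \simeq\ \Ho(\A).$$
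\end{thm}

The case of exact model structures is due to J. Gillespie \cite[Proposition 4.4]{G1};
for $\omega$-model structures see A. Beligiannis and I. Reiten \cite[VIII, Theorem 4.2]{BR}
and \cite{CLZ}. We know of two proofs for arbitrary model structures. Both assume that $\A$ is
{\it weakly idempotent complete}, i.e., that splitting monomorphisms have cokernels.
The proof in \cite{LZ} compares $\Ho(\A)$ with a localization of $\C\cap\F$, using cylinder
objects, path objects and a rectification of zigzags, and then identifies this localization
with the quotient. The more recent proof of C. Zhang and P. Zhang
\cite[Theorem C, Corollary D]{ZZ} computes the homotopy relation on $\C\cap\F$, and then invokes
D. Quillen's fundamental theorem \cite{Q}, which J. M. Egger \cite{E} had extended to categories
with only finite products and coproducts.

We follow Quillen in taking cofibrant-fibrant replacement as the quasi-inverse.
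However, the theory of the homotopy relation is replaced by Lemma \ref{stable}, whose proof
takes one factorization and three liftings, and the fundamental theorem is not used.
This lemma is the analogue, for weak factorization systems, of a known property of cotorsion
pairs: their approximations become adjoint functors modulo the core.
See \cite{BR} and H. Nakaoka and Y. Palu \cite[4.2]{NP}; for the use of this quotient
in abelian model categories see also \cite{G2}.

\subsection{Characterizations of fibrant model structures}

A model structure on $\A$ is {\it fibrant} if $\F=\A$. Put $\TC=\C\cap\W$,
$\TCoFib=\CoFib\cap\Weq$ and $\TFib=\Fib\cap\Weq$. For a class $\U$ of objects, put
\begin{align*}
\Epi(\U)&=\{f \mid \Hom_\A(U,f) \text{ is surjective for all } U\in\U\},\\
\Spl(\U)&=\{f \mid f \text{ is a splitting monomorphism having a cokernel in } \U\}.
\end{align*}

\begin{thm}\label{fibrant}
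For a model structure on an additive category $\A$, consider the conditions$:$

$(1)$ \ it is fibrant$;$ \qquad $(2)$ \ $\TCoFib=\Spl(\TC);$ \qquad $(3)$ \ $\Fib=\Epi(\TC)$.

\noindent Then $(2)\Longrightarrow(1)\Longleftrightarrow(3)$, and also $(1)\Longrightarrow(2)$
when $\A$ is weakly idempotent complete. Under $(1)$ there is an equivalence
$\Ho(\A)\simeq\C/\TC$ of additive categories.
\end{thm}

\subsection{Fibrant model structures from one weak factorization system}

For a weak factorization system $(\mL,\mR)$ on $\A$ (see Subsection \ref{wfs}), we always write
$$\oL=\{X\mid (0\to X)\in\mL\},\qquad \oR=\{X\mid (X\to 0)\in\mR\},\qquad \omega=\oL\cap\oR,$$
and call $\omega$ the {\it core}. We abbreviate $\Hom_{\A/\omega}(X,Y)$ to $[X,Y]$.

\begin{defn}[\cite{LZ}]\label{FWFS}
One calls $(\mL,\mR)$ a {\it fibrantly weak factorization system} if moreover

(F1) \ $f\in\mR$ and $gf\in\mR$ imply $g\in\mR$;

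(F2) \ $\omega$ is contravariantly finite, i.e., each object $Y$ receives a morphism
$t\colon U\to Y$ with $U\in\omega$ and $t\in\Epi(\omega)$.
\end{defn}

\begin{thm}\label{mainthm}
Let $\A$ be an additive category.

$(1)$ \ For a fibrant model structure on $\A$, the pair $(\CoFib,\TFib)$ is a fibrantly weak
factorization system with core $\TC$, and $\Fib=\Epi(\TC)$. When $\A$ is weakly idempotent
complete, one also has $\TCoFib=\Spl(\TC)$.

$(2)$ \ For a fibrantly weak factorization system $(\mL,\mR)$ on $\A$ with core $\omega$, the triple
$$(\CoFib,\ \Fib,\ \Weq)=(\mL,\ \Epi(\omega),\ \mR\circ\Spl(\omega))$$
is a fibrant model structure with $\TFib=\mR$. Furthermore, $\Weq$ coincides with
\begin{equation}\label{E}
\mE=\{f\mid [C,f] \text{ is bijective for all } C\in\oL\}.
\end{equation}
\end{thm}

In \cite{LZ} the axioms are verified for the class $\mR\circ\Spl(\omega)$. This requires seven
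preparatory lemmas, followed by separate computations for retracts and for each of the three
cases of Two out of three axiom. We are not aware of another proof in this generality.
Here we start from $\mE$ instead. The only substantial point left is the equality
$\mR=\Epi(\omega)\cap\mE$, and it follows from Lemmas \ref{stable} and \ref{cancel}.

The strategy of defining weak equivalences by a test and then recognizing the trivial
fibrations is classical. The closest instance known to us is the work of V. Isaev \cite{I} on
cofibrantly generated model categories with all objects fibrant, where the test is lifting
up to relative homotopy. For the relation between cancellation conditions such as (F1) and
cofibrant objects, see also E. Cavallo and C. Sattler \cite{CS}.

\begin{thm}\label{correspondence}
On any additive category, the two constructions in Theorem \ref{mainthm} are mutually inverse
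bijections between fibrant model structures and fibrantly weak factorization systems.
\end{thm}

\subsection{The organization}
Section 2 contains the definitions and their formal consequences.
The first lifting lemma and Theorem \ref{hoA} are proved in Section 3; the second lifting lemma
and Theorems \ref{fibrant}, \ref{mainthm} and \ref{correspondence} in Section 4.
Section 5 records the dual construction. No result of \cite{LZ} or \cite{ZZ} is used.

\section{\bf Preliminaries}

Throughout, $\A$ is an additive category.

\subsection{Splitting monomorphisms and additive quotients}\label{split}
Let $i\colon X\to Y$ have a retraction $r$ and a cokernel $c\colon Y\to U$.
Writing $\Id_Y-ir=sc$, one gets $cs=\Id_U$ and $rs=0$, so that $(i,s)\colon X\oplus U\to Y$ has
inverse $\binom rc$. Thus, for $\U$ closed under isomorphisms, $\Spl(\U)$ consists of the
morphisms isomorphic to $\Id_X\oplus(0\to U)$ with $U\in\U$.

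If $\U$ contains $0$ and is closed under finite direct sums, then the morphisms factoring
through an object of $\U$ form an ideal. The quotient by this ideal is the additive category
$\A/\U$, and $\bar f$ denotes the class of $f$ in it.

\subsection{Localization}
For a class ${\rm S}$ of morphisms, the functor $\gamma\colon\A\to\A[{\rm S}^{-1}]$ of \cite{GZ}
inverts ${\rm S}$, and every functor inverting ${\rm S}$ factors uniquely through $\gamma$.
It is the identity on objects, and each morphism of $\A[{\rm S}^{-1}]$ is a finite composite of
morphisms $\gamma(f)$ and $\gamma(s)^{-1}$ with $s\in{\rm S}$.

\subsection{Weak factorization systems}\label{wfs}
Write $i\lift p$ if, whenever $px=yi$, there is a {\it lifting} $h$ with $hi=x$ and $ph=y$.
A {\it weak factorization system} is a pair $(\mL,\mR)$ of classes of morphisms, both closed
under retracts, such that $i\lift p$ for all $i\in\mL$ and $p\in\mR$, and every morphism has the
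form $pi$ with $i\in\mL$ and $p\in\mR$. Interchanging $\mL$ and $\mR$ gives a weak factorization
system on $\A^{\rm op}$ with the same core. The next lemma is standard (cf. \cite[1.1]{H}).

\begin{lem}\label{basic}
$(1)$ \ If $f=pi$ and $f\lift p$, then $f$ is a retract of $i$.

$(2)$ \ For any class ${\rm S}$, the class $\{i\mid i\lift p \text{ for all } p\in{\rm S}\}$
contains the isomorphisms and is closed under retracts, compositions and finite direct sums.

$(3)$ \ In a weak factorization system, $\mL=\{i\mid i\lift p\text{ for all }p\in\mR\}$ and
$\mR=\{p\mid i\lift p\text{ for all }i\in\mL\}$. Hence $\mL$ and $\mR$ have the closure
properties in $(2)$.
\end{lem}

\begin{proof}
For (1), take $h$ with $hf=i$ and $ph=\Id$; then $(\Id,h)\colon f\to i$ and
$(\Id,p)\colon i\to f$ compose to the identity. Assertion (2) is immediate from the definition
of $\lift$. For (3), factor the morphism in question and apply (1) or its dual.
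\end{proof}

In particular, $\oL$, $\oR$ and $\omega$ contain $0$ and are closed under finite direct sums.
Closure under composition also gives two facts which we use without comment: if $X\to Y$ is in
$\mL$ and $X\in\oL$, then $Y\in\oL$; if $X\to Y$ is in $\mR$ and $Y\in\oR$, then $X\in\oR$.

\subsection{Model structures}\label{ms}
A {\it model structure} is a triple $(\CoFib,\Fib,\Weq)$ of classes of morphisms such that
$\Weq$ contains all of $f$, $g$, $gf$ as soon as it contains two of them
(Two out of three axiom); the three classes are closed under retracts (Retract axiom); and
$$(\CoFib,\TFib)\qquad\text{and}\qquad(\TCoFib,\Fib)$$
are weak factorization systems (Lifting axiom and Factorization axiom).
No limits or colimits are required. The axioms give $\Weq=\TFib\circ\TCoFib$.

By definition $X\in\C$ if $(0\to X)\in\CoFib$; \ $X\in\F$ if $(X\to0)\in\Fib$; and $X\in\W$ if
$0\to X$, or equivalently $X\to 0$, is in $\Weq$.
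Therefore {\it the two weak factorization systems have the same core}, namely $\C\cap\F\cap\W$.

\section{\bf The homotopy category}

\subsection{Lifting modulo the core}

\begin{lem}\label{stable}
Let $(\mL,\mR)$ be a weak factorization system on $\A$ with core $\omega$.

$(1)$ \ If $C\in\oL$ and $p\in\mR$, then $[C,p]$ is bijective.

$(2)$ \ If $F\in\oR$ and $i\in\mL$, then $[i,F]$ is bijective.

$(3)$ \ Morphisms in $\mR$ between objects of $\oL$, and morphisms in $\mL$ between objects of
$\oR$, are invertible in $\A/\omega$.
\end{lem}

\begin{proof}
(1) \ Let $p\colon X\to Y$. The homomorphism $[C,p]$ is surjective since $(0\to C)\lift p$.
Suppose that $f\colon C\to X$ satisfies $pf=vu$, where $u\colon C\to U$, $v\colon U\to Y$ and
$U\in\omega$. Factor $C\to0$ to get $c\colon C\to N$ in $\mL$ with $N\in\oR$.
As $C\in\oL$, one has $N\in\omega$. Since $c\lift(U\to0)$, there is $u'$ with $u=u'c$. The square
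$$\xymatrix@R=0.6cm{C\ar[r]^-{f}\ar[d]_-{c} & X\ar[d]^-{p}\\
N\ar[r]_-{vu'}\ar@{..>}[ur] & Y}$$
commutes and so has a lifting. Thus $f$ factors through $N$, i.e., $\bar f=0$.

Assertion (2) is dual to (1). Assertion (3) follows from (1) and (2) by the Yoneda lemma,
applied in $\oL/\omega$ and in $\oR/\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{hoA}}
Put $\B=\C\cap\F$ and $\omega=\C\cap\F\cap\W$. By Subsection \ref{ms}, Lemma \ref{stable}
applies to both weak factorization systems, in the same category $\A/\omega$.

{\bf Step 1. A functor $\Pi\colon\A\to\B/\omega$.}
For each object $X$, factor $0\to X$ to get $q_X\colon QX\to X$ in $\TFib$ with $QX\in\C$.
Then factor $QX\to0$ to get $r_X\colon QX\to\Pi X$ in $\TCoFib$ with $\Pi X\in\B$.
For $X\in\B$ choose $q_X=r_X=\Id_X$. Given $f\colon X\to Y$, the relations $(0\to QX)\lift q_Y$
and $r_X\lift(\Pi Y\to0)$ provide $f'$ and then $f''$ in a commutative diagram
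\begin{equation}\label{replacement}
\vcenter{\xymatrix@R=0.6cm{
X\ar[d]_-{f} & QX\ar[l]_-{q_X}\ar[r]^-{r_X}\ar[d]^-{f'} & \Pi X\ar[d]^-{f''}\\
Y & QY\ar[l]_-{q_Y}\ar[r]^-{r_Y} & \Pi Y.}}
\end{equation}
By Lemma \ref{stable}(1), $f$ determines $\overline{f'}$; by Lemma \ref{stable}(2),
$\overline{f'}$ determines $\overline{f''}$. Put $\Pi f=\overline{f''}$.
Diagrams \eqref{replacement} can be composed and added, so this uniqueness makes $\Pi$ an
additive functor. On $\B$ it is the quotient functor.

If $f\in\Weq$, then $f',f''\in\Weq$ by Two out of three axiom. Write $f''=pi$ with
$i\in\TCoFib$ and $p\in\TFib$. The middle object lies in $\B$, so $\bar i$ and $\bar p$ are
invertible by Lemma \ref{stable}(3). Hence $\Pi=\widetilde\Pi\gamma$ for a functor
$\widetilde\Pi\colon\Ho(\A)\to\B/\omega$, where $\gamma$ is the localization functor.

{\bf Step 2. A functor $J\colon\B/\omega\to\Ho(\A)$.}
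Let $f\colon X\to Y$, $u\colon X\to U$ and $v\colon U\to Y$, with $U\in\omega$.
The projection $X\oplus U\to X$ is the trivial fibration $\Id_X\oplus(U\to0)$.
So $\gamma$ inverts it, and therefore identifies its sections $\binom10$ and $\binom1u$.
Composing with $(f,v)$ gives $\gamma(f)=\gamma(f+vu)$.
Thus $J(\bar f)=\gamma(f)$ defines a functor on $\B/\omega$.

{\bf Step 3. The two functors are quasi-inverse.}
By construction $\widetilde\Pi J=\Id$. By \eqref{replacement}, the isomorphisms
$$\gamma(r_X)\gamma(q_X)^{-1}\colon X\longrightarrow J\widetilde\Pi X$$
are natural with respect to the morphisms $\gamma(f)$. They are then natural with respect to
inverses and composites of such morphisms, so $\Id\cong J\widetilde\Pi$.

Being equivalent to $\B/\omega$, the category $\Ho(\A)$ is additive. The functor $J$ is
additive, as is any equivalence between additive categories \cite[VIII.2]{M}. \hfill$\square$

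\section{\bf Construction of fibrant model structures}

\subsection{A cancellation lemma}

\begin{lem}\label{cancel}
Let $(\mL,\mR)$ be a weak factorization system on $\A$, and let $a\colon X\to Z$,
$b\colon Z\to X$ and $p\colon X\to Y$ be morphisms. If $pb\in\mR$ and $\Id_X-ba$ factors through
an object of $\oR$, then $p\in\mR$.
\end{lem}

\begin{proof}
Write $\Id_X=ba+vu$ with $u\colon X\to V$, $v\colon V\to X$ and $V\in\oR$.
Suppose that $px=yi$ with $i\in\mL$. Since $i\lift(V\to0)$, there is $w$ with $wi=ux$. Then
$$(y-pvw)i=p(\Id_X-vu)x=(pb)(ax).$$
Since $i\lift pb$, there is $h$ with $hi=ax$ and $pbh=y-pvw$. Now
$$(bh+vw)i=x\qquad\text{and}\qquad p(bh+vw)=y.$$
Thus $i\lift p$, and $p\in\mR$ by Lemma \ref{basic}(3).
\end{proof}

\subsection{Proof of Theorem \ref{fibrant}}\label{pf}
$(1)\Longrightarrow(3)$: \ As every object is fibrant, Lemma \ref{cancel} for $(\TCoFib,\Fib)$,
with $a=0$, says that
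\begin{equation}\label{fibcancel}
pb\in\Fib\ \Longrightarrow\ p\in\Fib.
\end{equation}
Lifting axiom gives $\Fib\subseteq\Epi(\TC)$. For any $Y$, factoring $0\to Y$ gives a fibration
$t\colon U\to Y$ with $U\in\TC$. If $p\colon X\to Y$ is in $\Epi(\TC)$, then $t=pb$ for some $b$,
so $p\in\Fib$ by \eqref{fibcancel}.

$(3)\Longrightarrow(1)$: \ Each $X\to0$ is in $\Epi(\TC)$.

$(2)\Longrightarrow(1)$: \ Each splitting monomorphism $i$ satisfies $i\lift(X\to0)$ for all $X$.
Apply Lemma \ref{basic}(3).

$(1)\Longrightarrow(2)$, for $\A$ weakly idempotent complete: \ A trivial cofibration
$i\colon X\to Y$ has a retraction, since $i\lift(X\to0)$. So it has a cokernel $U$, and
$i\cong\Id_X\oplus(0\to U)$. It remains to note that, by closure under retracts and direct sums,
$\Id_X\oplus(0\to U)$ is a trivial cofibration if and only if $U\in\TC$.

The statement on $\Ho(\A)$ is Theorem \ref{hoA} with $\F=\A$. \hfill$\square$

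\subsection{Proof of Theorem \ref{mainthm}}
(1) \ The core is $\C\cap\F\cap\W=\TC$, and the formulas for $\Fib$ and $\TCoFib$ are in
Theorem \ref{fibrant}. The fibrations $t\colon U\to Y$ of Subsection \ref{pf} give (F2).
If $f$ and $gf$ are in $\TFib$, then $g\in\Weq$ by Two out of three axiom and $g\in\Fib$ by
\eqref{fibcancel}. This is (F1).

(2) \ Put $\Fib=\Epi(\omega)$, and define $\mE$ by \eqref{E}. We show that $(\mL,\Fib,\mE)$ is a
model structure. Bijections satisfy Two out of three axiom, and both bijections and surjections
are closed under retracts. Hence Two out of three axiom and Retract axiom hold.

{\bf Step 1.} {\it One has $\Spl(\omega)\subseteq\mL\cap\mE$, and $s\lift p$ for all
$s\in\Spl(\omega)$ and $p\in\Fib$. Every morphism has the form $ps$ with such $s$ and $p$.}

Indeed, for $U\in\omega$, both $\Id_X$ and $0\to U$ lie in $\mL$, are invertible in $\A/\omega$,
and lift against $\Fib$. So the same is true of their direct sum.
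For $f\colon X\to Y$, take $t\colon U\to Y$ as in (F2). Then $f=(f,t)\binom10$ is the required
factorization.

{\bf Step 2.} {\it One has $\mR=\Fib\cap\mE$.}

The inclusion $\mR\subseteq\Fib$ holds since $\omega\subseteq\oL$, and $\mR\subseteq\mE$ is
Lemma \ref{stable}(1). Conversely, let $p\colon X\to Y$ be in $\Fib\cap\mE$.
Choose $e\colon X'\to X$ in $\mR$ with $X'\in\oL$. Then $pe\in\Fib\cap\mE$, and by (F1) it is
enough to prove $pe\in\mR$. So we may assume $X\in\oL$.

Factor $p=qa$ with $a\colon X\to Z$ in $\mL$ and $q\in\mR$; then $Z\in\oL$.
Since $[Z,p]$ is surjective, $q=pb_0+vu$ for some $b_0\colon Z\to X$, $u\colon Z\to U$ and
$v\colon U\to Y$ with $U\in\omega$. Since $p\in\Fib$, one has $v=pv'$ for some $v'$.
Thus $b=b_0+v'u$ satisfies
$$pb=q\in\mR\qquad\text{and}\qquad p(\Id_X-ba)=p-qa=0.$$
As $[X,p]$ is injective, $\Id_X-ba$ factors through an object of $\omega$.
Lemma \ref{cancel} gives $p\in\mR$.

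{\bf Step 3. Conclusion.}
By Step 2, $(\mL,\Fib\cap\mE)$ is the given weak factorization system, and Step 1 provides the
other half of Factorization axiom. Let $f\in\mE$, and write $f=ps$ as in Step 1.
Then $p\in\Fib\cap\mE=\mR$. Since $\mE$ contains $\mR$ and $\Spl(\omega)$ and is closed under
composition, this proves $\mE=\mR\circ\Spl(\omega)$.
If in addition $f\in\mL$, then $f\lift p$, so $f$ is a retract of $s$ by Lemma \ref{basic}(1).
Hence $f$ lifts against $\Fib$, which is the other half of Lifting axiom.
Finally, each $X\to0$ is in $\Epi(\omega)$, so the model structure is fibrant. \hfill$\square$

\subsection{Proof of Theorem \ref{correspondence}}
The model structure built from $(\mL,\mR)$ has $(\CoFib,\TFib)=(\mL,\mR)$, by
Theorem \ref{mainthm}(2). On the other hand, a fibrant model structure is determined by
$(\CoFib,\TFib)$: this pair determines its core $\TC$, hence $\Fib=\Epi(\TC)$, hence $\TCoFib$ by
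Lemma \ref{basic}(3), and hence $\Weq=\TFib\circ\TCoFib$. \hfill$\square$

Weak idempotent completeness has been used only for the equality $\TCoFib=\Spl(\TC)$.
The following example shows that it is necessary there.

\begin{exm}
On any additive category $\A$, let $\CoFib$ be the splitting monomorphisms, $\Fib$ the splitting
epimorphisms, and $\Weq$ all the morphisms. These classes are closed under retracts.
A morphism $f\colon X\to Y$ factors as $(f,\Id_Y)\binom10$. If $ri=\Id$, $ps=\Id$ and $px=yi$,
then $xr+s(y-pxr)$ is a lifting. So this is a fibrant model structure, with $\TC=\A$.
Here the equality $\TCoFib=\Spl(\TC)$ says exactly that $\A$ is weakly idempotent complete.
\end{exm}

\section{\bf The dual version}

A model structure is {\it cofibrant} if $\C=\A$. Following \cite{LZ}, a weak factorization system
$(\mL,\mR)$ is a {\it cofibrantly weak factorization system} if its core is covariantly finite,
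and $g,gf\in\mL$ implies $f\in\mL$. Theorems \ref{mainthm} and \ref{correspondence}, applied to
$\A^{\rm op}$, give the following.

\begin{thm}
On any additive category $\A$, the map $(\CoFib,\Fib,\Weq)\mapsto(\TCoFib,\Fib)$ is a bijection
from cofibrant model structures to cofibrantly weak factorization systems.
Its inverse sends $(\mL,\mR)$, with core $\omega$, to the model structure with $\Fib=\mR$ and
\begin{align*}
\CoFib&=\{f\mid \Hom_\A(f,U)\text{ is surjective for all }U\in\omega\},\\
\Weq&=\{f\mid [f,F]\text{ is bijective for all }F\in\oR\}\\
&=\{\text{splitting epimorphisms having a kernel in }\omega\}\circ\mL.
\end{align*}
\end{thm}

\end{document}
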